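\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\data}{\mathsf{data}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tail}{Tail}

\title[Nonlocal parabolic Calder\'on-Zygmund estimates by finite differences]
{Calder\'on-Zygmund estimates for nonlocal parabolic equations\\ by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

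\begin{document}

\begin{abstract}
We give a short proof of the Calder\'on-Zygmund estimate of Byun, Kim and Kumar
for nonlinear nonlocal parabolic equations whose kernel coefficient has small
mean oscillation. It rests on one energy inequality, applied to finite
differences of the solution. No H\"older estimate, self-improving property,
maximal function or covering of level sets is needed. The argument also gives
$W^{s+\sigma,q}$-regularity in the larger range $0<\sigma<\min\{s,1-s\}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $n\ge2$, $s\in(0,1)$, $T>0$, and let $\Omega\subset\R^n$ be bounded and
open. This paper is about the interior regularity of solutions to
\begin{equation}\label{eq}
u_t+\mathcal L_A^\Phi u=(-\Delta)^{\frac s2}f+g
\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where
\[
\mathcal L_A^\Phi u(x,t)=\mathrm{p.v.}\int_{\R^n}
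\Phi\left(\frac{u(x,t)-u(y,t)}{|x-y|^s}\right)\frac{A(x,y,t)}{|x-y|^{n+s}}\,dy .
\]
The coefficient $A$ is measurable and symmetric in $x,y$. For some $L\ge1$ and
all $\xi\ne\xi'$ we assume
\begin{equation}\label{structure}
L^{-1}\le A\le L,\qquad \Phi(0)=0,\qquad
L^{-1}\le\frac{\Phi(\xi)-\Phi(\xi')}{\xi-\xi'}\le L .
\end{equation}
Byun, Kim and Kumar \cite{BKK} showed that, when $A$ has small mean oscillation
in the space variables, the implication
\[
f\in L^q_tW^{\sigma,q}_x,\quad g\in L^m
\quad\Longrightarrow\quad u\in L^q_tW^{s+\sigma,q}_x
\]
holds locally for $q>2$ and
\begin{equation}\label{oldrange}
0<\sigma<\Big(1-\frac2q\Big)\min\Big\{s-\frac{2s}q,\,1-s\Big\},\qquad
m=\frac q{n+4s}\Big(n+2s+\frac{2\sigma q}{q-2}\Big).
\end{equation}
Our purpose is to prove their theorem by a direct energy argument.

\subsection{Some known results}
For elliptic equations with measurable kernels, a small gain of
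differentiability was found by Kuusi, Mingione and Sire \cite{KMS}, using dual
pairs, and by Schikorra \cite{Sch}, using commutators. Calder\'on-Zygmund
estimates are due to Mengesha, Schikorra and Yeepo \cite{MSY} for H\"older
coefficients and to Nowak \cite{N1,N2} for VMO coefficients. Byun and Kim
\cite{BK} treated data in divergence form for $0<\sigma<\min\{s,1-s\}$. Diening
and Nowak \cite{DN} shortened the elliptic theory by replacing dual pairs with
fractional sharp maximal functions, and Sen and Sk \cite{SS} extended that
approach to subquadratic growth. Li, Wang and Zhou \cite{LWZ} obtained elliptic
$H^{s,p}$-estimates by compactness and covering. The proofs for discontinuous
coefficients in these papers approximate the solution by solutions of a frozen
equation, and they rely on higher H\"older estimates for the latter.

The parabolic proof in \cite{BKK} is of the same type. It combines the H\"older
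estimates of \cite{BHK}, a Gehring-type theorem, two comparison problems,
exit-time coverings of the diagonal and off-diagonal parts of level sets in
$\R^{2n+1}$, and a bootstrap on the exponent. For pointwise gradient estimates
in the parabolic setting we refer to \cite{DKLN}.

\subsection{Main results}
For $z_0=(x_0,t_0)$ put $\Lambda_r(t_0)=(t_0-r^{2s},t_0+r^{2s})$ and
$Q_r(z_0)=B_r(x_0)\times\Lambda_r(t_0)$. Centers are omitted when they are the
origin or are clear from the context. Averages are written $(v)_{Q_r}$ and
$(v)_{B_r}(t)$. The space $L^1_\beta$ has the norm
$\int_{\R^n}|v(y)|(1+|y|)^{-n-\beta}dy$, and
\begin{align*}
\Tail_{q,\beta}(v;Q_r(z_0))&=\bigg(\fint_{\Lambda_r}\Big(r^\beta
\int_{\R^n\setminus B_r}\frac{|v(y,t)|}{|y-x_0|^{n+\beta}}\,dy\Big)^qdt\bigg)^{\frac1q},\\
[v]_{\beta,q;Q_r(z_0)}&=\bigg(\fint_{\Lambda_r}\fint_{B_r}\int_{B_r}
\frac{|v(x,t)-v(y,t)|^q}{|x-y|^{n+\beta q}}\,dx\,dy\,dt\bigg)^{\frac1q}.
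\end{align*}
A \emph{test function in} an open set $D\subset\R^{n+1}$ is an element of
$L^2(\R;W^{s,2}(\R^n))\cap W^{1,2}(\R;L^2(\R^n))$ with compact support in $D$.

\begin{defn}\label{def}
A function $u\in L^2_\loc(0,T;W^{s,2}_\loc(\Omega))\cap
C_\loc(0,T;L^2_\loc(\Omega))\cap L^\infty_\loc(0,T;L^1_{2s})$ is a weak solution
to \eqref{eq} if every test function $\phi$ in $\Omega_T$ satisfies
\begin{multline*}
\iiint\Big[A(x,y,t)\,\Phi\Big(\frac{u(x,t)-u(y,t)}{|x-y|^s}\Big)
-\big(f(x,t)-f(y,t)\big)\Big]\frac{\phi(x,t)-\phi(y,t)}{|x-y|^{n+s}}\,dx\,dy\,dt\\
=\iint(u\phi_t+g\phi)\,dx\,dt .
\end{multline*}
\end{defn}

As in \cite{BKK}, $A$ is called \emph{$(\delta,R)$-vanishing in $\Omega_T$} if,
whenever $r\le R$ and $Q_r(z_0)\subset\Omega_T$,
\[
\fint_{\Lambda_r}\fint_{B_r}\fint_{B_r}|A(x,y,t)-(A)_{r,x_0}(t)|\,dx\,dy\,dt\le\delta,
\qquad (A)_{r,x_0}(t)=\fint_{B_r}\fint_{B_r}A(x,y,t)\,dx\,dy .
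\]

\begin{thm}\label{main}
Let $2<q<\infty$, $0<\sigma<\min\{s,1-s\}$, and let $m\in(1,q]$ satisfy
\begin{equation}\label{mcond}
\frac{n+2s}m<\frac{n+2s}q+s-\sigma .
\end{equation}
There are $\delta\in(0,1)$ and $c\ge1$, depending only on $n,s,L,q,\sigma,m$,
with the following property. Let $A$ be $(\delta,R)$-vanishing in $\Omega_T$, let
\[
f\in L^q_\loc(0,T;W^{\sigma,q}_\loc(\Omega))\cap L^q_\loc(0,T;L^1_s),
\qquad g\in L^m_\loc(\Omega_T),
\]
and let $u$ be a weak solution to \eqref{eq}. Then
$u\in L^q_\loc(0,T;W^{s+\sigma,q}_\loc(\Omega))$, and for every
$Q_r=Q_r(z_0)\Subset\Omega_T$ with $r\le R$,
\begin{equation}\label{mainest}
\begin{aligned}
[u]_{s+\sigma,q;Q_{r/2}}
&\le c\sup_{t\in\Lambda_r}\Big(\fint_{B_r}\frac{|u-(u)_{Q_r}|^2}{r^{2s+2\sigma}}\,dx\Big)^{\frac12}
+c\Tail_{q,2s}\Big(\frac{u-(u)_{B_r}(t)}{r^{s+\sigma}};Q_r\Big)\\
&\quad+c\Big(\fint_{Q_r}(r^{s-\sigma}|g|)^m\,dz\Big)^{\frac1m}
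+c\,[f]_{\sigma,q;Q_r}
+c\Tail_{q,s}\Big(\frac{f-(f)_{B_r}(t)}{r^\sigma};Q_r\Big).
\end{aligned}
\end{equation}
\end{thm}

\begin{rmk}
Theorem \ref{main} contains the main theorem of \cite{BKK}, and also its variant
for $f=0$, where $\sigma<(1-\frac2q)\min\{s,1-s\}$. In both cases
$\sigma<(1-\frac2q)s$. The exponent $m$ in \eqref{oldrange}, which is determined
by $n,s,q,\sigma$, therefore satisfies $1<m<q$ and
\[
\frac{n+2s}m<\frac{n+4s}q<\frac{n+2s}q+s-\sigma .
\]
The estimate in \cite{BKK} is \eqref{mainest} with an additional energy term on
the right, and with a supremum in time in place of the $L^q$-average in the tail
of $u$. So it follows from \eqref{mainest}.
\end{rmk}

\subsection{Working methods and novelties}
Write $\tau_hu=u(\cdot+h,t)-u$. The difference $w=\tau_hu$ solves a linear
equation with a measurable kernel. We test it with $|w|^{q-2}w$ on a cylinder of
radius $\rho=|h|/\kappa$, where $\kappa$ is a small fixed number. This bounds the
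second difference $\tau_h^2u$ in $L^q$ by first differences $\tau_ku$, and each
of these comes with a small factor:
\begin{itemize}
\item The cutoff and the interactions at distances $|k|\ge\rho$ cost a factor
$\kappa^{s-\sigma}$.
\item The interactions at distances $|k|<\rho$ produce an error containing
$\tau_hA$, which is small only in mean. But the energy controls $w$ in
$L^{q(1+2s/n)}$. Since $q>2$, the error is then needed only in $L^a$ for some
$a<q$, and H\"older's inequality yields a power of $\delta$.
\end{itemize}
We integrate over the center of the cylinder and over $h$. Since $s+\sigma<1$,
second differences control first differences, and the
$W^{s+\sigma,q}$-seminorm can be absorbed. To work with finite quantities, we
first set $A=1$ for $|x-y|<\ep$ and discard all differences shorter than $\ep$.

Several ingredients are borrowed. Difference quotients for nonlocal equations go
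back to Brasco and Lindgren \cite{BL} and Cozzi \cite{Co}. Testing with powers
of differences and then returning from second to first differences is the method
of Brasco, Lindgren and Schikorra \cite{BLS}; see \cite{BLSt,BHK} for parabolic
versions and \cite{BDLMS} for Sobolev estimates. In those works the differenced
equation has a translation invariant or regular kernel, and regularity is gained
by iteration. Localizing on balls whose radius depends on $|h|$ is an idea of
Kristensen and Mingione \cite{KM}, used for nonlocal equations in \cite{KNS}.
The truncated powers and the finite iteration in Section \ref{sec:energy} are
Moser's, and the passage from second to first differences is Marchaud's.
Regularizing the coefficient to justify an absorption is classical; see \cite{LS}
for a nonlocal instance. What we believe to be new is the estimate of
Proposition \ref{onescale}, which handles discontinuous coefficients directly
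and reaches the final exponents in one absorption.

The only outside results we use are the Sobolev inequality and the Fourier
description of $W^{s,2}(\R^n)$, and the standard existence theorem for monotone
parabolic operators.

\subsection{Plan of the paper}
Section \ref{sec:prelim} fixes the notation and rewrites the equation. Section
\ref{sec:energy} contains the energy inequality, and Section \ref{sec:second}
applies it to finite differences. Theorem \ref{main} is proved in Section
\ref{sec:Lq}. The approximating solutions are constructed in the appendix.

\section{Preliminaries and notations}\label{sec:prelim}

Constants $c$ depend only on $\data=(n,s,L,q,\sigma,m)$ unless stated otherwise.
Suprema in time are essential suprema. We set
\[
\alpha=s+\sigma,\qquad N=n+2s,\qquad \chi=\frac Nn,\qquad
\frac1a=\frac1q+\frac{s(q-2)}{qN}.
\]
Then $2<a<q$, and
\begin{equation}\label{exponents}
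\frac2a+\frac{p-2}{p\chi}\le1,\qquad \frac1m+\frac{p-1}{p\chi}\le1
\qquad\text{for }2\le p\le q .
\end{equation}
It is enough to check this for $p=q$. The first relation is then an equality.
The second follows from $\frac1m<\frac1q+\frac sN$ and
$(1-\frac1q)(1-\frac{2s}N)\le1-\frac1q-\frac sN$.

For $z=(x,t)$ and $h\in\R^n$ we write $z+h=(x+h,t)$ and
$\tau_hv(z)=v(z+h)-v(z)$. Pairs of points are written as $(x+k,x)$, and we put
\[
d_\beta v(z,k)=\frac{\tau_kv(z)}{|k|^\beta},\qquad A(z,k)=A(x+k,x,t),\qquad
d\nu(k)=\frac{dk}{|k|^n}.
\]
On functions of $(z,k)$, the operator $\tau_h$ acts in $z$. The measure $\nu$ is
invariant under dilations. We also use the cylinders $D_r=B_r\times(-r,r)$,
which satisfy
\begin{equation}\label{cyl}
D_1=Q_1,\qquad Q_{1/2}\subset D_{2^{-s}},\qquad
D_r+Q_\rho\subset D_{r+\rho^s}\quad\text{for }\rho\le1 .
\end{equation}

\begin{lem}\label{sobolev}
For a compactly supported function $v$ on $\R^{n+1}$ let
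$\E(v)=\sup_t\|v(\cdot,t)\|_{L^2}^2+\iint|d_sv|^2\,d\nu\,dz$. Then
\[
\|v\|_{L^{2\chi}(\R^{n+1})}^2+\sup_{h\ne0}|h|^{-2s}\|\tau_hv\|_{L^2(\R^{n+1})}^2
\le c(n,s)\,\E(v).
\]
\end{lem}

\begin{proof}
Fix $t$. By \cite[Theorem 6.5 and Proposition 3.4]{DPV},
$\iint|d_sv|^2d\nu\,dx$ bounds $\|v\|^2_{L^{2n/(n-2s)}}$ up to a constant, and it
is a multiple of $\int|\xi|^{2s}|\hat v|^2d\xi$. Now use
$\int|v|^{2\chi}dx\le\|v\|^2_{L^{2n/(n-2s)}}\|v\|_{L^2}^{4s/n}$ and
$|e^{ih\cdot\xi}-1|\le2|h|^s|\xi|^s$, and integrate in $t$.
\end{proof}

We now describe the normalized problem. Let
$\Gamma=A\,\Phi(d_su)-d_0f$. By a \emph{solution in $Q_1$} we mean a function
$u\in L^2(\Lambda_1;W^{s,2}(B_1))$ for which
\[
\K=\K(u)=\sup_{t\in\Lambda_1}\|u(\cdot,t)\|_{L^2(B_1)}+\|u\|_{L^q(\Lambda_1;L^1_{2s})}
+\|f\|_{L^q(\Lambda_1;W^{\sigma,q}(B_1))}+\|f\|_{L^q(\Lambda_1;L^1_s)}+\|g\|_{L^m(Q_1)}
\]
is finite and
\[
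-\int u\phi_t\,dz+\iint\Gamma\,d_s\phi\,d\nu\,dz=\int g\phi\,dz
\]
for all test functions in $Q_1$. This is the identity of Definition \ref{def} in
the new variables.

Long-range interactions will be moved to the right-hand side. For $\ell>0$, the
notation $w_t+d_\ell^*\Xi=G$ in $D$ means that
\[
-\int w\phi_t\,dz+\iint_{|k|<\ell}\Xi\,d_s\phi\,d\nu\,dz=\int G\phi\,dz
\]
for all test functions in $D$. A change of variables shows that a solution in
$Q_1$ satisfies
\begin{equation}\label{horizon}
u_t+d_\ell^*\Gamma=g-\T_\ell\quad\text{in }Q_1,\qquad
\T_\ell(z)=\int_{|k|\ge\ell}\frac{\Gamma(z-k,k)-\Gamma(z,k)}{|k|^s}\,d\nu .
\end{equation}
We have $|\Gamma|\le L^2|d_su|+|d_0f|$ and $|d_\beta v(z-k,k)|=|d_\beta v(z,-k)|$.
Hence, for $z\in Q_1$ and $0<\rho<\ell$,
\begin{align}
|\T_\ell(z)|&\le c(\data,\ell)\big(|u(z)|+|f(z)|
+\|u(\cdot,t)\|_{L^1_{2s}}+\|f(\cdot,t)\|_{L^1_s}\big),\label{far}\\
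|\T_\rho(z)-\T_\ell(z)|&\le c\int_{\rho\le|k|<\ell}|k|^{\sigma-s}
\big(|d_\alpha u(z,k)|+|d_\sigma f(z,k)|\big)\,d\nu .\label{middle}
\end{align}

The vanishing condition will be used only in the following form:
\begin{equation}\label{small}
\fint_{B_\rho}\fint_{Q_{4\rho}(z_0)}|\tau_hA(z,k)|\,dz\,dk\le c(n,s)\,\delta
\qquad\text{if }|h|\le\rho\text{ and }Q_{6\rho}(z_0)\subset Q_1 .
\end{equation}
If $A$ is $(\delta,1)$-vanishing in $Q_1$, then \eqref{small} follows by adding
and subtracting $(A)_{6\rho,x_0}(t)$, since the points $x$, $x+k$, $x+h$ and
$x+h+k$ all lie in $B_{6\rho}(x_0)$.

Finally, we recall a standard iteration lemma.

\begin{lem}\label{iteration}
Let $X\ge0$ be bounded on $[r_0,r_0+\ell]$, and let $\beta>0$. If
$X(r_1)\le\frac12X(r_2)+C(r_2-r_1)^{-\beta}$ whenever
$r_0\le r_1<r_2\le r_0+\ell$, then $X(r_0)\le c(\beta)\,C\ell^{-\beta}$.
\end{lem}

\begin{proof}
Iterate along the radii $r_0+(1-\theta^i)\ell$, $i\ge0$, where $\theta^{-\beta}=3/2$.
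\end{proof}

\section{Energy estimates}\label{sec:energy}

For $p\ge2$ and $M>0$ define
\[
j(\xi)=\min\{|\xi|,M\}^{p-2},\qquad J(\xi)=j(\xi)\xi,\qquad
\Theta(\xi)=j(\xi)^{1/2}\xi ,
\]
with $j\equiv1$ if $p=2$. The functions $J$ and $\Theta$ are Lipschitz, and
\begin{equation}\label{jbounds}
0\le J'\le(p-1)j,\qquad 0\le\Theta'\le\tfrac p2j^{1/2},\qquad
j\le|\Theta|^{\frac{2(p-2)}p},\qquad |J|\le|\Theta|^{\frac{2(p-1)}p}.
\end{equation}
Since $(\xi J)'\le pJ$ for $\xi>0$, the primitive $P(\xi)=\int_0^\xi J$ satisfies
$\frac1p\Theta(\xi)^2\le P(\xi)\le|\xi|^p$.

\begin{lem}\label{algebra}
Let $\xi_1,\xi_2,\zeta\in\R$, $\psi_1,\psi_2\in[0,1]$ and $L^{-2}\le b\le L^2$.
Then, with $c=c(p,L)$,
\begin{multline*}
\big(b(\xi_1-\xi_2)+\zeta\big)\big(\psi_1^2J(\xi_1)-\psi_2^2J(\xi_2)\big)
\ge c^{-1}|\psi_1\Theta(\xi_1)-\psi_2\Theta(\xi_2)|^2\\
-c(\psi_1-\psi_2)^2(|\xi_1|^p+|\xi_2|^p)
-c\,\zeta^2\big(\psi_1^2j(\xi_1)+\psi_2^2j(\xi_2)\big).
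\end{multline*}
\end{lem}

\begin{proof}
After exchanging the indices and the sign of $\zeta$ if necessary, we have
$|\xi_1|\ge|\xi_2|$. Write $j_i=j(\xi_i)$, $\xi=\xi_1-\xi_2$ and
$e=|\psi_1-\psi_2|$. The left-hand side equals $I_1+I_2$, where
\[
I_1=(b\xi+\zeta)\,\psi_1^2\big(J(\xi_1)-J(\xi_2)\big),\qquad
I_2=(b\xi+\zeta)(\psi_1^2-\psi_2^2)J(\xi_2).
\]
We have $J(\xi_1)-J(\xi_2)=\lambda j_1\xi$ with $\frac12\le\lambda\le p-1$. The
upper bound comes from \eqref{jbounds}. The lower bound comes from $j_2\le j_1$
if $\xi_1\xi_2\ge0$, and from $|\xi|\le2|\xi_1|$ otherwise. Young's inequality
gives
\[
I_1\ge\frac{\psi_1^2j_1\xi^2}{4L^2}-c\,\zeta^2\psi_1^2j_1 .
\]
Since $\psi_1+\psi_2\le2\psi_1+e$, $|\xi|\le2|\xi_1|$ and $j_2\le j_1$, it also gives
\begin{align*}
|I_2|&\le L^2|\xi|\,e(2\psi_1+e)\,j_1|\xi_1|+|\zeta|\,e(\psi_1+\psi_2)\,j_2|\xi_2|\\
&\le\frac{\psi_1^2j_1\xi^2}{8L^2}+c\,e^2|\xi_1|^p+\zeta^2(\psi_1^2j_1+\psi_2^2j_2).
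\end{align*}
It remains to note that
$|\psi_1\Theta(\xi_1)-\psi_2\Theta(\xi_2)|\le\frac p2\psi_1j_1^{1/2}|\xi|+e|\xi_1|^{p/2}$.
\end{proof}

\begin{lem}\label{energy}
Let $2\le p\le q$ and $0<\ell\le1$. Let $D=B_r\times I$ and
$D^+=B_{r+\ell}\times I$, where $I$ is a bounded open interval, and let
$\psi\in C_c^\infty(D)$ with $0\le\psi\le1$. Suppose that
$w\in L^p(D^+)\cap L^\infty(I;L^2(B_{r+\ell}))\cap L^2(I;W^{s,2}(B_{r+\ell}))$ solves
\[
w_t+d_\ell^*(b\,d_sw+H)=G_1+G_2\quad\text{in }D,
\]
where $b=b(z,k)\in[L^{-2},L^2]$ is measurable, $G_1\in L^p(D)$, $G_2\in L^m(D)$ and
\[
\mathsf H^2:=\int_{|k|<\ell}\|H(\cdot,k)\|_{L^a(D^+)}^2\,d\nu<\infty .
\]
Then, with $c=c(\data,p,\ell,D,\psi)$,
\begin{equation}\label{energyest}
\E\big(\psi|w|^{\frac{p-2}2}w\big)\le
c\Big(\int_{D^+}|w|^p\,dz+\int_D|G_1||w|^{p-1}\,dz+\mathsf H^p+\|G_2\|_{L^m(D)}^p\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $V=\psi\Theta(w)$. As $\Theta$ is Lipschitz, $\E(V)<\infty$. Let $\Sigma$ be
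the set of $(z,k)$ with $|k|<\ell$ such that $z\in D$ or $z+k\in D$. On $\Sigma$,
both $z$ and $z+k$ lie in $D^+$. For almost every $t_1\in I$ we have
\begin{multline}\label{identity}
\int(\psi^2P(w))(x,t_1)\,dx
+\iint_{\Sigma\cap\{t<t_1\}}(b\,d_sw+H)\,d_s(\psi^2J(w))\,d\nu\,dz\\
=\int_{\{t<t_1\}}\big(2\psi\psi_tP(w)+(G_1+G_2)\psi^2J(w)\big)\,dz .
\end{multline}
To see this, let $(\cdot)^\eta$ denote mollification in time with an even kernel,
and test with $\phi_\eta=(\theta\psi^2J(w^\eta))^\eta$, where $\theta=\theta(t)$
is smooth. The time term equals $-\int(\theta\psi^2)_tP(w^\eta)\,dz$. Since $J$
is Lipschitz, $\E(\phi_\eta)$ stays bounded and
$\phi_\eta\to\theta\psi^2J(w)$ in $L^2$ as $\eta\to0$. So the convergence also
holds weakly in $L^2(\R;W^{s,2}(\R^n))$ and in $L^{2\chi}$. We can pass to the
limit because $b\,d_sw+H\in L^2(\Sigma;d\nu\,dz)$ and, by \eqref{exponents} with
$p=2$, $G_1+G_2\in L^{(2\chi)'}(D)$. Letting $\theta$ tend to the indicator
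function of $(-\infty,t_1)$ gives \eqref{identity}.

Apply Lemma \ref{algebra} at the points $z+k$ and $z$, with $\zeta=|k|^sH(z,k)$.
Together with \eqref{jbounds} and $\psi\le1$, it gives on $\Sigma$
\begin{multline*}
(b\,d_sw+H)\,d_s(\psi^2J(w))\ge c^{-1}|d_sV|^2
-c|k|^{2-2s}\big(|w(z+k)|^p+|w(z)|^p\big)\\
-cH^2\Big(|V(z+k)|^{\frac{2(p-2)}p}+|V(z)|^{\frac{2(p-2)}p}\Big).
\end{multline*}
Also $\psi^2|J(w)|\le\min\{|w|^{p-1},|V|^{2(p-1)/p}\}$ and
$\iint_{|k|\ge\ell}|d_sV|^2d\nu\,dz\le c\int_D|w|^pdz$. Insert these bounds in
\eqref{identity} and take the supremum over $t_1$. H\"older's inequality in $z$,
with the exponents \eqref{exponents}, leads to
\[
\E(V)\le c\int_{D^+}|w|^p\,dz+c\int_D|G_1||w|^{p-1}\,dz
+c\,\mathsf H^2\|V\|_{L^{2\chi}}^{\frac{2(p-2)}p}
+c\|G_2\|_{L^m(D)}\|V\|_{L^{2\chi}}^{\frac{2(p-1)}p}.
\]
By Lemma \ref{sobolev} and Young's inequality, $\E(V)$ is at most the right-hand
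side of \eqref{energyest}. The constant does not depend on $M$, so Fatou's lemma
as $M\to\infty$ finishes the proof.
\end{proof}

As a first consequence, solutions are $q$-integrable. This needs no smallness
condition on $A$.

\begin{lem}\label{moser}
If $u$ is a solution in $Q_1$ and $r<1$, then $\|u\|_{L^q(D_r)}\le c(\data,r)\K$.
\end{lem}

\begin{proof}
Suppose that, for some $p\in[2,q]$, we have $\|u\|_{L^p(D_r)}\le c(\data,r)\K$
for all $r<1$. This is true for $p=2$. Given $r<1$, take $\ell=(1-r)/4$,
$D=D_{r+\ell}$ and $\psi=1$ on $D_r$. By \eqref{structure} and \eqref{horizon},
Lemma \ref{energy} applies with $w=u$, $H=-d_0f$, $G_1=-\T_\ell$ and $G_2=g$.
Here $\|G_1\|_{L^p(D)}\le c\K$ by \eqref{far}. Moreover $\mathsf H\le c\K$ by
H\"older's inequality, since $d_0f=|k|^\sigma d_\sigma f$ and $\sigma>0$. Lemma
\ref{sobolev} then gives $\|u\|_{L^{p\chi}(D_r)}\le c(\data,r)\K$. Thus $p$ can
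be replaced by $\min\{p\chi,q\}$, and finitely many steps reach $q$.
\end{proof}

\section{Estimates of second differences}\label{sec:second}

Fix $r_0=2^{-s}$ and $\ell=(1-r_0)/3$. In this section $u$ is a solution in
$Q_1$, and the coefficient satisfies \eqref{small} for some $\delta\in(0,1)$, as
well as
\begin{equation}\label{flat}
A(z,k)=1\quad\text{for }|k|<\ep
\end{equation}
for some $\ep\in(0,\ell)$. No constant will depend on $\ep$. On $D_{r_0+\ell}$ we
define
\[
U=\mathbf 1_{\{\ep\le|k|<\ell\}}|d_\alpha u|,\qquad
F=\mathbf 1_{\{|k|<\ell\}}|d_\sigma f|,\qquad \tilde g=g-\T_\ell .
\]
Lemma \ref{moser}, \eqref{far} and $m\le q$ give
\begin{equation}\label{bounds}
\|u\|_{L^q(D_{r_0+2\ell})}+\|\tilde g\|_{L^m(D_{r_0+\ell})}
+\Big(\int_{D_{r_0+\ell}}\int F^q\,d\nu\,dz\Big)^{\frac1q}\le c\K .
\end{equation}
In particular $\int_{D_{r_0+\ell}}\int U^q\,d\nu\,dz\le c\,\ep^{-\alpha q}\K^q<\infty$.
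The interaction between scales is described by the measures
\[
d\mu_\rho(k)=\omega\big(|k|/\rho\big)\,d\nu(k),\qquad
\omega(\lambda)=\min\{\lambda^{2\sigma},\lambda^{\sigma-s}\}.
\]
Because $0<\sigma<s$, their total mass is finite and independent of $\rho$.

\begin{prop}\label{onescale}
Let $0<\kappa<1$, $|h|\ge\ep$ and $\rho=|h|/\kappa<\ell$. Suppose that
$Q:=Q_{6\rho}(z_0)\subset D_{r_0+\ell}$. Then
\begin{align*}
\fint_{Q_\rho(z_0)}\frac{|\tau_h^2u|^q}{|h|^{\alpha q}}\,dz
&\le c\big(\kappa^{s-\sigma}+\kappa^{-\alpha q}\delta^\vartheta\big)
\fint_Q\Big(U(z,h)^q+\int U^q\,d\mu_\rho\Big)dz\\
&\quad+c\kappa^{-\alpha q}\bigg[\fint_Q\int F^q\,d\mu_\rho\,dz
+\rho^{(s-\sigma)q}\Big(\fint_Q|\tilde g|^m\,dz\Big)^{\frac qm}\bigg],
\end{align*}
where $c$ and $\vartheta>0$ depend only on $\data$.
\end{prop}

\begin{proof}
All cylinders $Q_{i\rho}$ below are centered at $z_0$.

\smallskip\noindent
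\textbf{Step 1. The equation for $w=\tau_hu$.}
Put $S=\T_\rho-\T_\ell$, so that $u_t+d_\rho^*\Gamma=\tilde g-S$ by
\eqref{horizon}. Since $\rho\ge\ep$, \eqref{middle} says that
$\rho^{s-\sigma}|S|\le c\int(U+F)\,d\mu_\rho$. By Jensen's inequality,
\begin{equation}\label{Sest}
(\rho^{s-\sigma}|S|)^q\le c\int(U^q+F^q)\,d\mu_\rho\quad\text{in }Q .
\end{equation}
Testing with $\tau_{-h}\phi$ gives
$w_t+d_\rho^*(\tau_h\Gamma)=-\tau_hS+\tau_h\tilde g$ in $Q_{3\rho}$. By
\eqref{structure} we can write
$A(z+h,k)\,\tau_h(\Phi(d_su))=b\,d_sw$ with $L^{-2}\le b\le L^2$. Therefore
\[
\tau_h\Gamma=b\,d_sw+H,\qquad H=(\tau_hA)\,\Phi(d_su)-\tau_hd_0f .
\]
By \eqref{flat}, $\tau_hA$ vanishes for $|k|<\ep$. Hence, for $z\in Q_{4\rho}$
and $|k|<\rho$,
\begin{equation}\label{Hpoint}
|H(z,k)|\le|k|^\sigma\big(L|\tau_hA(z,k)|\,U(z,k)+F(z+h,k)+F(z,k)\big).
\end{equation}

\smallskip\noindent
\textbf{Step 2. The error term.}
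Define
\[
\mathsf H^2=\int_{|k|<\rho}\Big(\fint_{Q_{4\rho}}|H|^a\,dz\Big)^{\frac2a}d\nu,
\qquad \mathsf A(k)=\fint_{Q_{4\rho}}|\tau_hA(z,k)|\,dz\le L .
\]
Recall that $\frac1a-\frac1q=\frac{s(q-2)}{qN}$. Using \eqref{Hpoint},
$|\tau_hA|\le L$ and H\"older's inequality in $z$, we get
\[
\rho^{-2\sigma}\mathsf H^2\le c\int_{|k|<\rho}\bigg[\mathsf A^{\frac{2s(q-2)}{qN}}
\Big(\fint_QU^q\,dz\Big)^{\frac2q}+\Big(\fint_QF^q\,dz\Big)^{\frac2q}\bigg]d\mu_\rho .
\]
H\"older's inequality for the finite measure $\mu_\rho$ turns this into
\[
(\rho^{-\sigma}\mathsf H)^q\le c\Big(\int_{|k|<\rho}\mathsf A\,d\mu_\rho\Big)^{\frac{s(q-2)}N}
\fint_Q\int U^q\,d\mu_\rho\,dz+c\fint_Q\int F^q\,d\mu_\rho\,dz .
\]
For $0<\eta<1$, split the first integral at $|k|=\eta\rho$ and use \eqref{small}:
\[
\int_{|k|<\rho}\mathsf A\,d\mu_\rho\le c\eta^{2\sigma}+c\eta^{-n}\fint_{B_\rho}\mathsf A\,dk
\le c\eta^{2\sigma}+c\eta^{-n}\delta .
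\]
With $\eta=\delta^{1/(n+2\sigma)}$ and
$\vartheta=\frac{2\sigma}{n+2\sigma}\cdot\frac{s(q-2)}N$, we arrive at
\begin{equation}\label{Hest}
(\rho^{-\sigma}\mathsf H)^q\le c\fint_Q\int\big(\delta^\vartheta U^q+F^q\big)\,d\mu_\rho\,dz .
\end{equation}

\smallskip\noindent
\textbf{Step 3. The energy estimate.}
The function $w(x_0+\rho x,t_0+\rho^{2s}t)$ solves an equation of the same form
in $B_3\times\Lambda_3$. In it $d_\rho^*$ becomes $d_1^*$, the term $H$ is
multiplied by $\rho^s$, and the right-hand side is multiplied by $\rho^{2s}$.
Apply Lemma \ref{energy} to this equation with $p=q$ and a fixed cutoff equal to
$1$ on $B_2\times\Lambda_2$, letting $G_1$ and $G_2$ come from $-\tau_hS$ and
$\tau_h\tilde g$. Then apply Lemma \ref{sobolev} with the increment $h/\rho$,
which has length $\kappa$, and use
\[
|\xi_1-\xi_2|^q\le c\,\big||\xi_1|^{\frac{q-2}2}\xi_1-|\xi_2|^{\frac{q-2}2}\xi_2\big|^2 .
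\]
In the original variables the result reads
\[
\kappa^{-2s}\fint_{Q_\rho}|\tau_hw|^q\,dz\le
c\fint_{Q_{4\rho}}\big(|w|^q+\rho^{2s}|\tau_hS||w|^{q-1}\big)dz
+c(\rho^s\mathsf H)^q+c\rho^{2sq}\Big(\fint_Q|\tilde g|^m\,dz\Big)^{\frac qm}.
\]
Multiply by $\kappa^{2s}|h|^{-\alpha q}$. We have $|w|=|h|^\alpha U(\cdot,h)$,
$|h|=\kappa\rho$ and $2s-\alpha=s-\sigma$. So the first integrand becomes
\[
\kappa^{2s}U(\cdot,h)^q+\kappa^{s-\sigma}\big(\rho^{s-\sigma}|\tau_hS|\big)U(\cdot,h)^{q-1},
\]
and Young's inequality yields
\begin{align*}
\fint_{Q_\rho}\frac{|\tau_h^2u|^q}{|h|^{\alpha q}}\,dz
&\le c\kappa^{s-\sigma}\fint_Q\big(U(z,h)^q+(\rho^{s-\sigma}|S|)^q\big)dz\\
&\quad+c\kappa^{-\alpha q}\bigg[(\rho^{-\sigma}\mathsf H)^q
+\rho^{(s-\sigma)q}\Big(\fint_Q|\tilde g|^m\,dz\Big)^{\frac qm}\bigg].
\end{align*}
Inserting \eqref{Sest} and \eqref{Hest} proves the proposition.
\end{proof}

\section{\texorpdfstring{$L^q$-estimate of $d_{s+\sigma}u$}{Lq-estimate}}\label{sec:Lq}

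We first integrate Proposition \ref{onescale} over all centers and scales.

\begin{prop}\label{apriori}
There is $\delta=\delta(\data)\in(0,1)$ such that, under the assumptions of
Section \ref{sec:second},
\[
\int_{D_{r_0}}\int_{\ep\le|k|<\ell}|d_\alpha u|^q\,d\nu\,dz\le c\K^q .
\]
\end{prop}

\begin{proof}
The function $X(r)=\int_{D_r}\int U^q\,d\nu\,dz$ is bounded on $[r_0,r_0+\ell]$.
Let $r_0\le r_1<r_2\le r_0+\ell$, and define $\rho_0$ by
$2(6\rho_0)^s=r_2-r_1$, so that $2\rho_0<\ell$. Let $\kappa\in(0,1)$, to be
chosen below.

\smallskip\noindent
\textbf{Step 1. Second differences.}
Fix $h$ with $\ep\le|h|<\kappa\rho_0$. Put $\rho=|h|/\kappa$ and
$E=D_{r_1}+Q_\rho$. By \eqref{cyl}, $Q_{6\rho}(z_0)\subset D_{r_2}$ for all
$z_0\in E$. For $\varphi\ge0$, Fubini's theorem gives
\[
\int_{D_{r_1}}\varphi\,dz\le\int_E\fint_{Q_\rho(z_0)}\varphi\,dz\,dz_0,\qquad
\int_E\fint_{Q_{6\rho}(z_0)}\varphi\,dz\,dz_0\le\int_{D_{r_2}}\varphi\,dz .
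\]
Since $m\le q$, we also get from \eqref{bounds}
\[
\rho^{(s-\sigma)q}\int_E\Big(\fint_{Q_{6\rho}(z_0)}|\tilde g|^m\,dz\Big)^{\frac qm}dz_0
\le c\rho^{(s-\sigma)q}(\rho^{-N}\K^m)^{\frac qm-1}\K^m=c\rho^\gamma\K^q,
\]
where $\gamma=q(s-\sigma+\frac Nq-\frac Nm)$ is positive by \eqref{mcond}.

Integrate the inequality of Proposition \ref{onescale} over $z_0\in E$, and then
over $\ep\le|h|<\kappa\rho_0$ with respect to $\nu$. By dilation invariance, the
integrals
\[
\int_{\R^n}\omega\big(\kappa|k|/|h|\big)\,d\nu(h)\qquad\text{and}\qquad
\int_{|h|<\kappa}\big(|h|/\kappa\big)^\gamma\,d\nu(h)
\]
are finite constants independent of $k$ and $\kappa$. Using \eqref{bounds} for
the term with $F$, we obtain
\begin{equation}\label{Y}
Y:=\int_{\ep\le|h|<\kappa\rho_0}\int_{D_{r_1}}\frac{|\tau_h^2u|^q}{|h|^{\alpha q}}\,dz\,d\nu(h)
\le c\big(\kappa^{s-\sigma}+\kappa^{-\alpha q}\delta^\vartheta\big)X(r_2)
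+c\kappa^{-\alpha q}\K^q .
\end{equation}

\smallskip\noindent
\textbf{Step 2. First differences.}
The identity $2\tau_hu=\tau_{2h}u-\tau_h^2u$ shows that
\[
U(z,h)\le2^{\alpha-1}U(z,2h)+|h|^{-\alpha}|\tau_h^2u(z)|
\qquad\text{for }\ep\le|h|<\kappa\rho_0 .
\]
By \eqref{bounds}, the increments with $|h|\ge\kappa\rho_0$ contribute at most
$c(\kappa\rho_0)^{-\alpha q}\K^q$ to $X(r_1)$. Minkowski's inequality and the
dilation invariance of $\nu$ now give
\[
X(r_1)^{\frac1q}\le2^{\alpha-1}X(r_1)^{\frac1q}+Y^{\frac1q}+c(\kappa\rho_0)^{-\alpha}\K .
\]
The first term on the right can be absorbed, because $\alpha<1$ and
$X(r_1)<\infty$. With \eqref{Y} we conclude that
\[
X(r_1)\le c_*\big(\kappa^{s-\sigma}+\kappa^{-\alpha q}\delta^\vartheta\big)X(r_2)
+c\kappa^{-\alpha q}(r_2-r_1)^{-\frac{\alpha q}s}\K^q,\qquad c_*=c_*(\data)\ge1 .
\]
Choose $\kappa$ with $c_*\kappa^{s-\sigma}=\frac14$, and then $\delta$ with
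$c_*\kappa^{-\alpha q}\delta^\vartheta=\frac14$. Lemma \ref{iteration} gives
$X(r_0)\le c\K^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\delta$ from Proposition \ref{apriori}, and let $Q_r(z_0)\Subset\Omega_T$
with $r\le R$. After the change of variables
$(x,t)\mapsto(x_0+rx,t_0+r^{2s}t)$, replace $u,f,g$ by $r^{-s}u,f,r^sg$. This
preserves the form of \eqref{eq} and multiplies both sides of \eqref{mainest} by
$r^\sigma$. So we may assume that $Q_r(z_0)=Q_1$ and that \eqref{small} holds.

Subtracting $(u)_{Q_1}$ from $u$ and $(f)_{B_1}(t)$ from $f$ changes neither the
equation nor \eqref{mainest}. After this subtraction, Jensen's inequality gives
\[
\|f\|_{L^q(Q_1)}\le c[f]_{\sigma,q;Q_1},\qquad
|(u)_{B_1}(t)|\le c\|u(\cdot,t)\|_{L^2(B_1)} .
\]
Thus $\K(u)$ is bounded by the right-hand side of \eqref{mainest}, and it
suffices to prove $[u]_{\alpha,q;Q_{1/2}}\le c\K(u)$.

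Define $A_\ep(z,k)=A(z,k)$ for $|k|\ge\ep$ and $A_\ep(z,k)=1$ for $|k|<\ep$. This
coefficient satisfies \eqref{structure} and \eqref{flat}. It also satisfies
\eqref{small}, since $|\tau_hA_\ep|\le|\tau_hA|$. Lemma \ref{approx} provides
solutions $u_\ep$ in $Q_1$, with coefficient $A_\ep$ and the same $f,g$, such that
$u_\ep=u$ outside $B_1$ and $u_\ep\to u$ in $L^\infty(\Lambda_1;L^2(B_1))$. In
particular $\K(u_\ep)\to\K(u)$. Apply Proposition \ref{apriori} to $u_\ep$.
Fatou's lemma, along a sequence that converges almost everywhere, gives
\[
\int_{D_{r_0}}\int_{|k|<\ell}|d_\alpha u|^q\,d\nu\,dz\le c\K(u)^q .
\]
By \eqref{cyl}, this bounds the part of $[u]_{\alpha,q;Q_{1/2}}$ where
$|x-y|<\ell$. The remaining part is bounded by Lemma \ref{moser}, and
\eqref{mainest} follows.

Lemma \ref{moser} also shows that $u\in L^q_\loc(\Omega_T)$, which controls the
Gagliardo integral locally away from the diagonal. Near the diagonal it is
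controlled by \eqref{mainest}. Hence
$u\in L^q_\loc(0,T;W^{s+\sigma,q}_\loc(\Omega))$.
\end{proof}

\appendix

\section{Existence of the approximating solutions}

We use the following special case of the existence theorem for monotone
parabolic problems \cite[Chapter III, Proposition 4.1]{Sho}. Let $\mathbb V$ be
a separable Hilbert space, densely and continuously embedded in a Hilbert space
$\mathbb H$, and let $I$ be a bounded interval. Let
$\mathcal A(t):\mathbb V\to\mathbb V^*$ be measurable in $t\in I$, Lipschitz and
strongly monotone uniformly in $t$, with $\mathcal A(t)0=0$. Then for each
$\mathcal F\in L^2(I;\mathbb V^*)$ the equation $v'+\mathcal A(t)v=\mathcal F$
has a solution
\[
v\in L^2(I;\mathbb V)\cap W^{1,2}(I;\mathbb V^*)\subset C(\overline I;\mathbb H)
\]
with zero initial value. Testing with $v$ shows that
$\sup_t\|v(t)\|_{\mathbb H}\le c\|\mathcal F\|_{L^2(I;\mathbb V^*)}$, where $c$
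depends only on the monotonicity constant.

\begin{lem}\label{approx}
Let $u$ be a weak solution to \eqref{eq} with $Q_1\Subset\Omega_T$ and
$\K(u)<\infty$. Let $A_\ep=A$ for $|k|\ge\ep$ and $A_\ep=1$ for $|k|<\ep$. For
small $\ep>0$ there is a solution $u_\ep$ in $Q_1$, with coefficient $A_\ep$ and
the same $f,g$, which equals $u$ outside $B_1$. Moreover,
$\sup_{t\in\Lambda_1}\|(u_\ep-u)(\cdot,t)\|_{L^2(B_1)}\to0$ as $\ep\to0$.
\end{lem}

\begin{proof}
Take $\mathbb H=L^2(B_1)$ and
$\mathbb V=\{v\in W^{s,2}(\R^n):v=0\text{ a.e.\ outside }B_1\}$, with the norm
$\|d_sv\|_{L^2(d\nu\,dx)}$. For $t\in\Lambda_1$ define
\begin{align*}
\langle\mathcal A(t)v,\phi\rangle
&=\iint A_\ep\big[\Phi(d_su+d_sv)-\Phi(d_su)\big]d_s\phi\,d\nu\,dx,\\
\langle\mathcal F(t),\phi\rangle&=\iint(A-A_\ep)\,\Phi(d_su)\,d_s\phi\,d\nu\,dx .
\end{align*}
By \eqref{structure}, $\mathcal A(t)$ has Lipschitz constant $L^2$ and
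monotonicity constant $L^{-2}$. Since $Q_1\Subset\Omega_T$, dominated convergence
gives
\[
\|\mathcal F\|_{L^2(\Lambda_1;\mathbb V^*)}^2\le
c\int_{\Lambda_1}\int_{B_{1+\ep}}\int_{|k|<\ep}|d_su|^2\,d\nu\,dx\,dt\longrightarrow0
\qquad\text{as }\ep\to0 .
\]
Let $v_\ep$ be given by the theorem quoted above, and put $u_\ep=u+v_\ep$. Adding
the weak formulations for $u$ and $v_\ep$ yields the weak formulation for $u_\ep$
with coefficient $A_\ep$. Finally,
$\sup_t\|v_\ep(t)\|_{L^2(B_1)}\le c\|\mathcal F\|_{L^2(\Lambda_1;\mathbb V^*)}\to0$.
\end{proof}

\end{document}
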